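\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\title{Log-concavity of multiplicities on congruence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okounkov conjectured that Littlewood--Richardson coefficients are log-concave in
the three highest weights. Chindris, Derksen and Weyman showed that this is false.
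We prove that a congruence condition repairs the conjecture, and does so in every
type. For each connected reductive group there is an integer $N$ such that its
tensor product multiplicities, weight multiplicities and Levi branching
multiplicities are log-concave on every congruence class modulo $N$. The
inequalities have no error term and hold up to the boundary of the support. No
single $N$ serves all ranks. These results rest on a general theorem: the number of
lattice points in a rational polytope with prescribed facet normals is log-concave
on congruence classes of right-hand sides.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

Many multiplicities in representation theory behave asymptotically like volumes of
slices of a convex body. Okounkov~\cite{O1} used this to show that their leading
terms are log-concave. He then asked whether the multiplicities themselves are
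log-concave, and conjectured in~\cite{O2} that this is so for the
Littlewood--Richardson coefficients $c_{\la\mu}^\nu$, viewed as a function of
$(\la,\mu,\nu)$. The conjecture was disproved in~\cite{CDW}. This left open the
problem of finding an exact inequality behind the asymptotic one.

Several exact results are known in type A. One consequence of the conjecture, the
existence of an embedding of $V_{\la+\delta}\otimes V_{\la-\delta}$ into
$V_\la\otimes V_\la$, was proved for $GL_n$ in~\cite{LPP}; see~\cite{Sp,CS} for
later developments. For other groups such an embedding is predicted by a conjecture
in~\cite{CFS}. It is shown in~\cite{HMMS} that the weight multiplicities of
finite-dimensional irreducible $\mathfrak{sl}_n$-modules and of Verma modules are
log-concave along root directions. As observed there, this fails for irreducible
$\mathfrak{sp}_4$-modules.

There is a parallel line of work on lattice points. Barvinok~\cite{Ba} proved an
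approximate Brunn--Minkowski inequality for contingency tables and asked whether it
holds exactly. The result closest to ours is due to Leake and Mohammadi
Yekta~\cite{LM}. They prove that the vector partition function of a
\textit{unimodular} matrix is log-concave along lines. The systems of inequalities
which compute tensor product multiplicities are in general not unimodular, and
by~\cite{CDW} the conclusion fails for them.

In this paper we show that all these failures disappear when the weights being
compared are congruent modulo a suitable integer. Let $L$ be a lattice. We call a
function $f:L\to\bZ_{\ge0}$ \textit{log-concave modulo $N$} if
\begin{equation}\label{main}
f(b)\ge f(b_1)^{p_1}\cdots f(b_k)^{p_k}
\end{equation}
whenever $b,b_1,\dots,b_k$ lie in one coset of $NL$ and $b=p_1b_1+\dots+p_kb_k$ for
positive real numbers $p_i$ with sum 1. In particular,
$f(b)^2\ge f(b+Nd)f(b-Nd)$ for all $b,d\in L$.

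Let $G$ be a connected complex reductive group with weight lattice $P$. We write
$V_\la$ for the irreducible representation with highest weight $\la$ and
$c_{\la\mu}^\nu$ for the multiplicity of $V_\nu$ in $V_\la\otimes V_\mu$.
Multiplicities are set to zero when a highest weight is not dominant.

\begin{maintheorem}\label{thmA}
There is a positive integer $N$, depending only on $G$, for which (a)--(c) hold.
\begin{enumerate}[label=(\alph*)]
\item (Theorem~\ref{tensor}.) The function $(\la,\mu,\nu)\mapsto c_{\la\mu}^\nu$ on
$P^3$ is log-concave modulo $N$.
\item (Corollary~\ref{levi}.) The multiplicity of the weight $\mu$ in $V_\la$ is
log-concave modulo $N$ as a function of $(\la,\mu)$. So are the branching
multiplicities to any Levi subgroup.
\item (Corollary~\ref{schur}.) If $\delta\in NP$ and the weights $\la\pm\delta$ are
dominant, then $V_{\la+\delta}\otimes V_{\la-\delta}$ embeds into
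$V_\la\otimes V_\la$.
\end{enumerate}
Moreover (Theorem~\ref{growth}), the least $N$ for which (a) holds for $GL_n$ tends
to infinity with $n$.
\end{maintheorem}

Thus Okounkov's conjecture is true modulo an integer, and this integer has to depend
on the group. Note that the step $N$ stays fixed while the weights are arbitrary. For
large weights the two sides of the inequality may differ by much less than the error
made in replacing a multiplicity by a volume, so the asymptotic theory does not give
the result.

We deduce parts (a)--(c) from a statement which involves no representation theory. A
function on $\bZ^m$ is \textit{polyhedral} if it counts the integer solutions of a
fixed system of linear inequalities whose right-hand sides depend linearly on the
argument (Definition~\ref{polydef}). Every vector partition function is of this kind.

\begin{maintheorem}\label{thmB}
\hfill
\begin{enumerate}[label=(\alph*)]
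\item (Theorem~\ref{general}.) Every polyhedral function is log-concave modulo some
$N$.
\item (Theorem~\ref{verma}.) In types $\mathrm B_n$, $\mathrm C_n$ and $\mathrm D_n$
the Kostant partition function satisfies
$K(\beta)^2\ge K(\beta+\delta)K(\beta-\delta)$ for all $\delta\in2\bZ^n$. In
particular, the weight multiplicities of Verma modules over $\mathfrak{sp}_{2n}$ are
log-concave along long roots.
\end{enumerate}
\end{maintheorem}

The proof of Theorem~\ref{thmB}(a) has three steps. First, we show that the support
of a polyhedral function has no holes within a sufficiently sparse congruence class.
Second, a quadratic identity for lattice points in boxes turns this existence
statement into an inequality between counts at midpoints. Third, we pass from
midpoints to all convex combinations with one modulus. Here the denominators of the
$p_i$ are unbounded, and we control them with Hensley's theorem on lattice polytopes
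with one interior point.

We end with a few comments on the scope of these results. The modulus produced by the
proof is computable but large, and we do not determine the least one. In particular,
we obtain Barvinok's inequality for contingency tables with congruent margins, but do
not decide whether $N=1$ suffices there (cf.~\cite[Question 1.6]{LM}). Nor do we
decide whether the last statement of Theorem~\ref{thmB}(b) extends to
finite-dimensional modules. Finally, the method needs a positive polyhedral formula,
so it does not cover Kronecker or plethysm coefficients.

\section{Lattice points}

\subsection{Polyhedral functions}

Inequalities between vectors are understood coordinatewise. For $u\in\bR^s$ we write
$u^+$ and $u^-$ for the positive and negative parts, so that $u=u^+-u^-$. We set
$|u|=u^++u^-$ and $\|u\|=\sum_j|u_j|$.

\begin{definition}\label{polydef}
A function $f:\bZ^m\to\bZ_{\ge0}$ is \textit{polyhedral} if there are integer
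matrices $B$ and $D$, of sizes $s\times p$ and $s\times m$, such that for all $b$
\[f(b)=\#\{t\in\bZ^p\mid Bt+Db\ge0\}.\]
In particular, all these sets are required to be finite.
\end{definition}

Linear equations are allowed in such a system, since each is a pair of inequalities.
Rational coefficients are allowed too, since denominators can be cleared.

It is convenient to count the vectors $Bt+Db$ instead of the vectors $t$. For a
subgroup $\La\subset\bZ^s$ and $b\in\bZ^s$ set
\[F_\La(b)=\#\{x\in b+\La\mid x\ge0\}.\]
Let $f$ be as above and put $\La=B\bZ^p$. Finiteness of $f(0)$ implies that $B$ is
injective and that $\La\cap\bZ_{\ge0}^s=\{0\}$. The real span $\La_\bR$ then meets
$\bR_{\ge0}^s$ only at the origin, so all values of $F_\La$ are finite. We have
\begin{equation}\label{pullback}
f(b)=F_\La(Db).
\end{equation}
The map $D$ preserves congruences and convex combinations. It therefore suffices to
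study $F_\La$, and for the rest of this section $\La\subset\bZ^s$ is a subgroup with
$\La\cap\bZ_{\ge0}^s=\{0\}$.

\begin{example}
Let $f(b)$ count the solutions of $2t_1+3t_2=b$ in nonnegative integers. Its values
for $b=0,1,2,\dots$ are $1,0,1,1,1,1,2,1,2,\dots$ The support has a hole at $b=1$,
and log-concavity fails at every $b\equiv1\pmod6$ with $b>0$. However,
$f(b+6)=f(b)+1$ for $b\ge0$, so $f$ is log-concave modulo 6.
\end{example}

\subsection{Convexity of the support}

For $J\subset\{1,\dots,s\}$ let $\pi_J:\bR^s\to\bR^J$ be the coordinate projection.
Write $\La_J=\pi_J(\La)$ and $W_J=\pi_J(\La_\bR)$.

\begin{lemma}\label{constants}
There are positive integers $C$ and $E$ such that the following hold for every $J$.
\begin{enumerate}[label=(\alph*)]
\item A point of $\bZ^J$ at distance less than $1/C$ from $W_J$ lies in $W_J$.
\item $E(\bZ^J\cap W_J)\subset\La_J$.
\item For $\xi\in\La_\bR$ and $\eta\in\La_J$ there is $\eta'\in\La$ with
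$\pi_J(\eta')=\eta$ and
\[\|\eta'-\xi\|\le C(\|\eta-\pi_J(\xi)\|+1).\]
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many $J$, so we may fix one. The subspace $W_J$ is rational, hence
the image of $\bZ^J$ in $\bR^J/W_J$ is discrete. This gives (a). Part (b) holds
because $\La_J$ has finite index in $\bZ^J\cap W_J$.

For (c) choose a linear section $\sigma:W_J\to\La_\bR$ of $\pi_J$. The point
$\xi'=\xi+\sigma(\eta-\pi_J(\xi))$ lies in the affine space
$\La_\bR\cap\pi_J^{-1}(\eta)$. This space contains a point of $\La$, and its
direction is spanned by the lattice $\La\cap\ker\pi_J$. Hence it contains a point
$\eta'\in\La$ whose distance from $\xi'$ is bounded independently of $\xi$ and
$\eta$.
\end{proof}

The next argument is a rounding argument of the kind familiar from proximity theorems
in integer programming. We divide the coordinates of a real solution into small and
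large ones. The small ones are copied from one of the given integer solutions, and
the large ones absorb the resulting error.

\begin{proposition}\label{support}
There is a positive integer $N_\La$ with the following property. Suppose that
$b,b_1,\dots,b_k\in\bZ^s$ are congruent modulo $N_\La$, that $b$ lies in the convex
hull of the $b_i$, and that $F_\La(b_i)>0$ for all $i$. Then $F_\La(b)>0$.
\end{proposition}

\begin{proof}
Set $T_0=0$ and $T_{r+1}=C(2sT_r+1)$. Let $N=N_\La$ be a multiple of $E$ greater than
$2sCT_s$.

Write $b=\sum p_ib_i$ as a convex combination and choose $x_i\in b_i+\La$ with
$x_i\ge0$. The real vector $x=\sum p_ix_i$ satisfies $x\ge0$ and $x-b\in\La_\bR$. One
of the $s+1$ disjoint intervals $(T_r,T_{r+1}]$ with $0\le r\le s$ contains no
coordinate of $x$. Fix such an $r$ and let $J$ index the coordinates of $x$ which are
at most $T_r$. All other coordinates exceed $T_{r+1}$.

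Since the $x_i$ are nonnegative, $\sum p_i\|\pi_J(x_i)\|=\|\pi_J(x)\|\le sT_r$. We may
therefore fix an $i$ with $\|\pi_J(x_i)\|\le sT_r$. Then
\begin{equation}\label{close}
\|\pi_J(x-x_i)\|\le2sT_r.
\end{equation}
Write $b-b_i=Ny$ with $y\in\bZ^s$. We have $x-x_i\in Ny+\La_\bR$, so by~\eqref{close}
the distance from $\pi_J(y)$ to $W_J$ is at most $2sT_r/N<1/C$. Parts (a) and (b) of
Lemma~\ref{constants} give $N\pi_J(y)\in\La_J$. Consequently,
\[\eta=\pi_J(x_i-b)=\pi_J(x_i-b_i)-N\pi_J(y)\]
lies in $\La_J$.

Apply Lemma~\ref{constants}(c) to this $\eta$ and to $\xi=x-b$, and put
$x'=b+\eta'\in b+\La$. Then $\pi_J(x')=\pi_J(x_i)\ge0$. By~\eqref{close} we also have
$\|x'-x\|\le T_{r+1}$, so the coordinates of $x'$ outside $J$ are positive. Thus
$x'\ge0$.
\end{proof}

For $u,v\in\bZ^s$ write $v\sqsubseteq u$ if every $v_j$ lies weakly between $0$ and
$u_j$, that is, if $-u^-\le v\le u^+$.

\begin{definition}
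A vector $d\in\bZ^s$ is a \textit{splitting vector} for $\La$ if for every
$u\in2d+\La$ there is $v\in d+\La$ with $v\sqsubseteq u$.
\end{definition}

\begin{cor}\label{splitting}
There is a positive integer $N'_\La$ such that every element of $N'_\La\bZ^s$ is a
splitting vector for $\La$.
\end{cor}

\begin{proof}
Consider the Lawrence lifting
$\widehat\La=\{(t,-t)\mid t\in\La\}\subset\bZ^{2s}$ and put
$N'_\La=N_{\widehat\La}$. Let $d\in N'_\La\bZ^s$ and $u\in2d+\La$. For $e\in\bZ^s$
define
\[\beta(e)=(u^-+e,\ u^+-e)\in\bZ^{2s}.\]
Then $F_{\widehat\La}(\beta(e))$ is the number of $v\in e+\La$ with $v\sqsubseteq u$.
It is positive for $e=0$ (take $v=0$) and for $e=2d$ (take $v=u$). The point
$\beta(d)$ is the midpoint of $\beta(0)$ and $\beta(2d)$ and is congruent to both
modulo $N'_\La$. Proposition~\ref{support} gives $F_{\widehat\La}(\beta(d))>0$.
\end{proof}

\subsection{The midpoint inequality}

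We compare $F_\La(b+d)F_\La(b-d)$ with $F_\La(b)^2$ by grouping pairs of lattice
points according to their sum. The outcome is a coefficientwise inequality. In the
unimodular case a coefficientwise strengthening of log-concavity is due to Leake and
Mohammadi Yekta~\cite[Theorem 3.1]{LM}, and we claim no novelty there. The proof below
is self-contained and assumes only that $d$ is a splitting vector. A related use of
squaring and central symmetry appears in~\cite{CS}.

For $b,e\in\bZ^s$ and $z\in2b+\La$ set
\[g_{b,z}(e)=\#\{x\in b+e+\La\mid0\le x\le z\}.\]
This number vanishes unless $z\ge0$. The map $x\mapsto z-x$ shows that
$g_{b,z}(e)=g_{b,z}(-e)$.

\begin{lemma}\label{identity}
Let $b,e\in\bZ^s$.
\begin{enumerate}[label=(\alph*)]
\item One has $\displaystyle F_\La(b+e)F_\La(b-e)=\sum_{z\in2b+\La}g_{b,z}(e)$.
\item For $z\in2b+\La$ one has
$\displaystyle g_{b,z}(e)^2=\sum_{t\in\La}g_{b-t^+,\,z-|t|}(e)$.
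\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left-hand side counts pairs of nonnegative vectors $x\in b+e+\La$ and
$y\in b-e+\La$. There are $g_{b,z}(e)$ such pairs with $x+y=z$.

(b) Since $|t|=2t^+-t$, we have $z-|t|\in2(b-t^+)+\La$, so the summands are defined.
The left-hand side equals $g_{b,z}(e)g_{b,z}(-e)$. It therefore counts pairs
$x\in b+e+\La$ and $y\in b-e+\La$ with $0\le x\le z$ and $0\le y\le z$. For such a
pair $t=x+y-z$ lies in $\La$.

Once $t$ is fixed, the pair is determined by $x$, and the conditions on $y$ reduce to
$t\le x\le z+t$. Together with $0\le x\le z$ they read $t^+\le x\le z-t^-$.
Subtracting $t^+$ from $x$, we find $g_{b-t^+,z-|t|}(e)$ possibilities.
\end{proof}

\begin{example}
Let $\La=\bZ(1,-1)$, $b=(1,0)$ and $z=(1,1)$. Only $t=0$ and $t=\pm(1,-1)$ can
contribute to the sum in (b). For $e=0$ the identity reads $2^2=2+1+1$. For $e=(1,0)$
it reads $1^2=1+0+0$.
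\end{example}

The recursion in (b) is the same for all $e$. Its term with $t=0$ is $g_{b,z}(e)$
itself, and all other terms involve smaller boxes. So the smaller boxes determine
$g_{b,z}(e)$, except that they cannot distinguish the value 0 from the value 1. The
splitting property deals with exactly this ambiguity.

\begin{proposition}\label{midpoint}
If $d$ is a splitting vector for $\La$, then $g_{b,z}(d)\le g_{b,z}(0)$ for all
$b\in\bZ^s$ and $z\in2b+\La$. Consequently,
\[F_\La(b+d)F_\La(b-d)\le F_\La(b)^2.\]
\end{proposition}

\begin{proof}
We may assume $z\ge0$ and use induction on $\|z\|$, for all $b$ at once. Put
$\alpha=g_{b,z}(d)$ and $\gamma=g_{b,z}(0)$. There is nothing to prove if $\alpha=0$.

Otherwise choose $x\in b+d+\La$ with $0\le x\le z$ and put $y=z-x\in b-d+\La$. Then
$x-y\in2d+\La$, so there is $v\in d+\La$ with $v\sqsubseteq x-y$. The vector $y+v$
lies in $b+\La$, and each of its coordinates lies between the corresponding
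coordinates of $x$ and $y$. Hence $0\le y+v\le z$ and $\gamma\ge1$.

For $t\ne0$ the vector $z-|t|$ either has a negative coordinate or is nonnegative of
smaller norm than $z$. Lemma~\ref{identity}(b) and the induction hypothesis give
\[\alpha^2-\alpha=\sum_{t\ne0}g_{b-t^+,z-|t|}(d)
\le\sum_{t\ne0}g_{b-t^+,z-|t|}(0)=\gamma^2-\gamma.\]
This includes the case $z=0$, where both sums vanish. The function $w\mapsto w^2-w$
is strictly increasing for $w\ge1$, so $\alpha\le\gamma$. The last claim follows from
Lemma~\ref{identity}(a).
\end{proof}

From now on let $N_0=N_\La N'_\La$ and $\varphi=\log F_\La$.

\begin{cor}\label{twopoint}
Inequality~\eqref{main} holds for $F_\La$ when $k=2$ and $b,b_1,b_2$ are congruent
modulo $N_0$.
\end{cor}

\begin{proof}
We may assume that $F_\La(b_1)$ and $F_\La(b_2)$ are positive. The points of
$b+N_0\bZ^s$ on the segment $[b_1,b_2]$ form an arithmetic progression with
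difference in $N_0\bZ^s$. By Proposition~\ref{support} the function $\varphi$ is
finite at these points. By Corollary~\ref{splitting} and Proposition~\ref{midpoint}
its values there form a concave sequence.
\end{proof}

\subsection{Arbitrary convex combinations}

On a lattice, concavity along lines does not imply~\eqref{main}. For instance, no
three of the points $(1,0)$, $(0,1)$, $(-1,-1)$ and $(0,0)$ are collinear, although
the last is the mean of the others. One can build a convex combination from two-point
combinations, but the intermediate points have denominators. We need these to be
bounded.

\begin{theorem}[Hensley~\cite{H}]
For each $n$ there is an upper bound on the volumes of $n$-dimensional polytopes with
vertices in $\bZ^n$ which have exactly one interior lattice point.
\end{theorem}

By Cramer's rule the barycentric coordinates of a lattice point in a lattice simplex
are multiples of $1/q$, where $q$ is the normalized volume of the simplex in its
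affine hull. Hence there is an integer $Q$, depending only on $s$, with the following
property.
\begin{itemize}
\item[$(*)$] If a lattice simplex of dimension at most $s$ has exactly one lattice
point in its relative interior, then this point is the arithmetic mean of a list of
at most $Q$ vertices, with repetitions allowed.
\end{itemize}
Put $N=Q!\,N_0$ and fix a coset $\Gamma$ of $N\bZ^s$.

\begin{lemma}\label{simplex}
Let $\Sigma$ be a simplex with vertices in $\Gamma$ such that $F_\La$ is positive at
every vertex. Let $\ell$ be the affine function on $\Sigma$ which agrees with
$\varphi$ at the vertices. Then $\varphi\ge\ell$ on $\Sigma\cap\Gamma$.
\end{lemma}

\begin{proof}
By Proposition~\ref{support} the function $\psi=\varphi-\ell$ is finite on
$\Sigma\cap\Gamma$. We show $\psi\ge0$ by induction on $|\Sigma\cap\Gamma|$. The case
of a single point is trivial. The induction hypothesis applies to the proper faces of
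$\Sigma$, so only points of the relative interior have to be considered.

Suppose that $\Gamma$ has exactly one such point $b$. Applying $(*)$ to the affine
lattice $\Gamma$, write $b=(v_1+\dots+v_q)/q$, where the $v_j$ are vertices and
$q\le Q$. The partial means $c_j=(v_1+\dots+v_j)/j$ satisfy
\[c_j-b\in(N/j)\bZ^s\subset N_0\bZ^s.\]
Corollary~\ref{twopoint} gives
$j\varphi(c_j)\ge(j-1)\varphi(c_{j-1})+\varphi(v_j)$ for $2\le j\le q$. It follows
that $q\varphi(b)\ge\sum_j\varphi(v_j)=q\ell(b)$.

Now suppose that there are at least two such points. Let $b$ be one at which $\psi$
is smallest, and let $c$ be another. Consider the stellar subdivision of $\Sigma$ at
$c$ and a maximal simplex $\Sigma'$ of it containing $b$. The simplex $\Sigma'$ is
obtained by replacing one vertex of $\Sigma$ with $c$, so it contains fewer points of
$\Gamma$. Let $\tau$ be the barycentric coordinate of $b$ in $\Sigma'$ at the vertex
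$c$. Then $0\le\tau<1$. Since $\psi$ vanishes at the other vertices of $\Sigma'$, the
induction hypothesis for $\Sigma'$ gives
\[\psi(b)\ge\tau\psi(c)\ge\tau\psi(b).\]
Hence $\psi(b)\ge0$.
\end{proof}

\begin{theorem}\label{general}
Every polyhedral function is log-concave modulo some positive integer.
\end{theorem}

\begin{proof}
By~\eqref{pullback} it suffices to show that $F_\La$ is log-concave modulo
$N=Q!\,N_0$. Let $b=\sum p_ib_i$ be as in~\eqref{main}. We may assume that all
$F_\La(b_i)$ are positive. Consider the polytope
\[\Big\{p'\in\bR_{\ge0}^k\ \Big|\ \sum p'_i=1,\ \sum p'_ib_i=b\Big\}.\]
The linear function $\sum p'_i\varphi(b_i)$ attains its maximum at a vertex $p'$. At a
vertex the points $b_i$ with $p'_i>0$ are affinely independent. Lemma~\ref{simplex}
for the simplex which they span gives
\[\varphi(b)\ge\sum p'_i\varphi(b_i)\ge\sum p_i\varphi(b_i).\qedhere\]
\end{proof}

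\section{Multiplicities}

\subsection{Tensor products and branching}

Let $\alpha_i$ be the simple roots of $G$, let $\alpha_i^\vee$ be the simple coroots
and let $e_i$ be the corresponding raising operators. Write $V_\la(\mu)$ for the
subspace of weight $\mu$ in $V_\la$. We use two known descriptions of tensor product
multiplicities.

\begin{theorem}[Berenstein--Zelevinsky {\cite[Theorem 2.2]{BZ}}]\label{bz}
Consider a semisimple Lie algebra with $p$ positive roots. There is a finite system of
homogeneous linear equations and inequalities in $(t,\la,\mu,\nu)$, with rational
coefficients, such that for dominant integral $\la,\mu,\nu$ the number of solutions
$t\in\bZ^p$ equals $c_{\la\mu}^\nu$.
\end{theorem}

\begin{theorem}[Parthasarathy--Ranga Rao--Varadarajan~\cite{PRV}]\label{prv}
If $\la$, $\kappa$ and $\kappa+\mu$ are dominant, then
\[c_{\la\kappa}^{\kappa+\mu}=\dim\big\{v\in V_\la(\mu)\ \big|\
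e_i^{\langle\kappa,\alpha_i^\vee\rangle+1}v=0\text{ for all }i\big\}.\]
\end{theorem}

\begin{theorem}\label{tensor}
There is a positive integer $N=N(G)$ such that
$(\la,\mu,\nu)\mapsto c_{\la\mu}^\nu$ is log-concave modulo $N$ on $P^3$.
\end{theorem}

\begin{proof}
Take the system of Theorem~\ref{bz} for the derived subalgebra of the Lie algebra of
$G$. Add the inequalities stating that $\la$, $\mu$ and $\nu$ are dominant, and the
equations stating that $\la+\mu-\nu$ vanishes on the centre of the Lie algebra. The
resulting system has exactly $c_{\la\mu}^\nu$ integer solutions for every triple in
$P^3$. So the function is polyhedral and Theorem~\ref{general} applies.
\end{proof}

\begin{cor}\label{levi}
Let $H\subset G$ be a standard Levi subgroup. Let $m(\la,\mu)$ be the multiplicity in
$V_\la$ of the irreducible $H$-module with highest weight $\mu$. Then $m$ is
log-concave modulo $N(G)$ on $P^2$. In particular, so is
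$(\la,\mu)\mapsto\dim V_\la(\mu)$.
\end{cor}

\begin{proof}
Let $I$ index the simple roots of $H$. An instance of~\eqref{main} involves finitely
many pairs $(\la,\mu)$. We may assume that its right-hand side is positive, so that
in each pair $\la$ is dominant and $\mu$ is dominant for $H$. Choose $\kappa\in P$
with $\langle\kappa,\alpha_i^\vee\rangle=0$ for $i\in I$ and with
$\langle\kappa,\alpha_i^\vee\rangle$ very large for $i\notin I$.

For each of our pairs $\kappa+\mu$ is then dominant, and the conditions with
$i\notin I$ in Theorem~\ref{prv} hold automatically. The remaining conditions single
out the highest-weight vectors for $H$. Hence $m(\la,\mu)=c_{\la\kappa}^{\kappa+\mu}$.
The affine map $(\la,\mu)\mapsto(\la,\kappa,\kappa+\mu)$ preserves congruences and
convex combinations, so the claim follows from Theorem~\ref{tensor}. For the last
statement let $H$ be the maximal torus.
\end{proof}

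\begin{example}
The congruence condition is needed even for a fixed $\la$ (cf.~\cite{HMMS}). In the
14-dimensional representation of $Sp_4$ with highest weight
$2\varepsilon_1+2\varepsilon_2$, the weights $0$, $\varepsilon_1+\varepsilon_2$ and
$2\varepsilon_1+2\varepsilon_2$ have multiplicities 2, 1 and 1.
\end{example}

\begin{cor}\label{schur}
Let $\la,\mu,\la',\mu'$ be dominant weights which are congruent modulo $N(G)$. Suppose
that $\la'+\mu'=\la+\mu$ and that $\la'$ lies on the segment $[\la,\mu]$. Then
$V_\la\otimes V_\mu$ embeds into $V_{\la'}\otimes V_{\mu'}$.
\end{cor}

\begin{proof}
For every $\nu$ the triple $(\la',\mu',\nu)$ is a convex combination of
$(\la,\mu,\nu)$ and $(\mu,\la,\nu)$, and it is congruent to both. Since
$c_{\la\mu}^\nu=c_{\mu\la}^\nu$, Theorem~\ref{tensor} gives
$c_{\la'\mu'}^\nu\ge c_{\la\mu}^\nu$.
\end{proof}

The case $\la'=\mu'$ is Theorem~\ref{thmA}(c).

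\subsection{Dependence on the rank}

We now show that the modulus in Theorem~\ref{tensor} cannot be chosen independently of
$G$. The idea is to exchange the roles of the rank and the stretching factor and to
compare rates of growth. It comes from~\cite{CDW}, where it is used for $N=1$.

For $r\ge1$ consider the partitions
\[\la=(3^{2r}),\qquad\mu=(5^r,4^r,3^r,2^r,1^r),\qquad
\nu=(6^r,5^r,4^r,3^r,2^r,1^r),\]
where exponents denote repeated parts. They are dominant weights of $GL_n$ for every
$n\ge6r$. For $a\ge0$ put $c(a,r)=c_{a\la,a\mu}^{a\nu}$. This number does not depend
on $n$, and $c(0,r)=1$.

\begin{lemma}\label{rate}
For fixed $a\ge1$ the ratio $c(a,r)/r^{3a^2+1}$ stays between two positive constants
as $r\to\infty$.
\end{lemma}

\begin{proof}
The skew diagram $a\nu/a\mu$ consists of six rectangles $(a^r)$, no two of which share
a row or a column. So $c(a,r)$ is the coefficient of the Schur function
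$s_{((3a)^{2r})}$ in $s_{(a^r)}^6$. Transposing all diagrams, we see that it is also
the coefficient of $s_{((2r)^{3a})}$ in $s_{(r^a)}^6$. By the Borel--Weil theorem
$c(a,r)=\dim R_r$, where
\[R=\bigoplus_{r\ge0}H^0\big(X,\mathcal O(r,\dots,r)\big)^{SL_{3a}},\qquad
X=\operatorname{Gr}(a,3a)^6.\]
The ring $R$ is a finitely generated graded domain.

Write a point of $X$ as $(U_1,\dots,U_6)$. Let $\sigma_{ijk}$ be the determinant of
the map $U_i\oplus U_j\oplus U_k\to\bC^{3a}$. Then $\sigma_{123}\sigma_{456}$ is a
nonzero element of $R_1$, so $\dim R_r$ is nondecreasing in $r$. It therefore suffices
to show that $\operatorname{Proj}R$ has dimension $3a^2+1$.

Let $\sigma\in R_{10}$ be the product of all $\sigma_{ijk}$ with $i<j<k$, and let
$X_\sigma\subset X$ be the affine open set on which it does not vanish. The degree
zero part of $R[\sigma^{-1}]$ is $\bC[X_\sigma]^{GL_{3a}}$. Any point of $X_\sigma$ can
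be moved by $GL_{3a}$ so that $U_1,U_2,U_3$ are the three summands of $(\bC^a)^3$ and
$U_4$ is the diagonal. The stabilizer of these four subspaces is the diagonal copy of
$GL_a$. The remaining two subspaces have the form
\[U_5=\{(w,Y_1w,Y_2w)\},\qquad U_6=\{(w,Y_3w,Y_4w)\}\]
for unique $a\times a$ matrices $Y_1,\dots,Y_4$.

Thus $\bC[X_\sigma]^{GL_{3a}}=\bC[\Omega]^{GL_a}$, where $\Omega$ is a nonempty affine
open set of quadruples of matrices and $GL_a$ acts by simultaneous conjugation. A
general quadruple acts irreducibly on $\bC^a$. Its orbit is therefore closed~\cite{A},
and it has dimension $a^2-1$ by Schur's lemma. The quotient has dimension
$4a^2-(a^2-1)=3a^2+1$.
\end{proof}

\begin{theorem}\label{growth}
For every $N\ge1$ and all sufficiently large $n$, the tensor product multiplicities of
$GL_n$ are not log-concave modulo $N$.
\end{theorem}

\begin{proof}
By Lemma~\ref{rate} the ratio $c(0,r)c(2N,r)/c(N,r)^2$ grows like $r^{6N^2-1}$. Fix an
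$r$ for which it exceeds 1. For every $n\ge6r$ the triples $a(\la,\mu,\nu)$ with
$a=0,N,2N$ then violate~\eqref{main}.
\end{proof}

\subsection{Verma modules of classical type}

Proposition~\ref{midpoint} gives a small step whenever splitting vectors can be found
directly. We do this for the root systems $\mathrm B_n$, $\mathrm C_n$ and
$\mathrm D_n$ with $n\ge2$, realized in $\bZ^n$ in the usual way. Every root has one
of the forms $\pm\varepsilon_i\pm\varepsilon_j$, $\pm\varepsilon_i$ or
$\pm2\varepsilon_i$, and the root lattice contains $2\bZ^n$.

Let $K(\beta)$ be the number of ways to write $\beta$ as an unordered sum of positive
roots. This is the multiplicity of the weight $\la-\beta$ in the Verma module with
highest weight $\la$.

\begin{theorem}\label{verma}
For all $\beta\in\bZ^n$ and $\delta\in2\bZ^n$ one has
$K(\beta)^2\ge K(\beta+\delta)K(\beta-\delta)$.
\end{theorem}

\begin{proof}
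Let $A$ be the matrix whose columns are the positive roots, and let $\La$ be its
integer kernel. Then $K(Ab)=F_\La(b)$. If $\beta$ is outside the root lattice, both
sides of the inequality vanish. Choose an integer vector $d$ with $Ad=\delta$. By
Proposition~\ref{midpoint} it suffices to show that $d$ is a splitting vector.

Let $Au=2\delta$. Form the multiset which contains $|u_\alpha|$ copies of
$\operatorname{sgn}(u_\alpha)\alpha$ for each positive root $\alpha$. Its sum is
$2\delta$, and we need a submultiset with sum $\delta$. All its members have norm at
most 2. If two members have opposite signs in some coordinate, replace them with their
sum, which again has norm at most 2. Repeat this as long as possible and discard zero
vectors. It suffices to find the submultiset in the resulting collection, where no
cancellation occurs in any coordinate.

View this collection as a multigraph on $\{0,1,\dots,n\}$. A vector
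$\pm\varepsilon_i\pm\varepsilon_j$ is an edge between $i$ and $j$, a vector
$\pm2\varepsilon_i$ is a loop at $i$, and a vector $\pm\varepsilon_i$ is an edge
between $0$ and $i$. A vertex $i\ne0$ has degree $2|\delta_i|$, which is divisible by
4. It follows that the vertex 0 has even degree, and that every component which avoids
0 has an even number of edges.

We finish with Petersen's classical argument. Choose a closed Euler tour in each
component, starting at 0 if the component contains it, and colour the edges of the
tour alternately red and blue. At every vertex $i\ne0$ exactly half of the edge ends
are red. Hence the red vectors sum to $\delta$.
\end{proof}

The long roots of $\mathrm C_n$ are the vectors $\pm2\varepsilon_i$. The support of
$K$ consists of the nonnegative integer combinations of simple roots, so it has no
gaps along a root direction. This gives the last statement of Theorem~\ref{thmB}(b).

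\end{document}
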